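# Power-law nonorthogonality and the cost of pseudo-Hermiticity in one-dimensional quasireciprocal systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the random quasireciprocal lattice of Zeng and Lü, whose forward hoppings are a random permutation of the backward ones, and determine how far its real-spectrum regime is from being Hermitian. In every energy window that avoids the band center and the outer spectral edges, all eigenstates are localized at any disorder strength. Their eigenvalue condition numbers nevertheless have a power-law tail. We prove that the tail exponent $\mu(E)$ is the root of a generalized Lyapunov exponent. On $N$ sites, the largest condition number and the largest transient amplification are $N^{1/\mu+o(1)}$, and the best pseudo-Hermitian metric for the window has condition number $N^{2/\mu+o(1)}$. At weak disorder the exponent is universal. In units of the mean hopping it is $4/(6-E^2)$ for $0<|E|\le\sqrt2$ and $\sqrt{2/(4-E^2)}$ for $\sqrt2\le|E|<2$. Sharp energy-dependent transitions therefore occur inside the localized spectrum, including a divergence of the mean Petermann factor for $E^2<7/2$.

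## 1. Introduction

Non-Hermitian (NH) Hamiltonians with real spectra have been studied intensively for more than two decades [1–3]. A diagonalizable Hamiltonian of this kind is self-adjoint with respect to some positive metric [2]. The metric may, however, be badly conditioned, in which case the system behaves very differently from a Hermitian one. The standard measure of this effect is the eigenvalue condition number, whose square is the Petermann factor [3,4]. Its distribution is known for Ginibre matrices [5]. In lattices with the NH skin effect, nonnormality grows exponentially with the length [6,7].

More recently, attention has turned to lattices that are reciprocal only on average. Zeng and Lü [8] introduced the quasireciprocal chain. They found numerically that it is pseudo-Hermitian below a threshold, and they reported energy-dependent localization transitions. The reality of the spectrum follows from an imaginary gauge transformation [6,9]. For a related chain with independent hoppings, finite-size scaling indicates localization at arbitrarily weak disorder [10]. When only the gauge field is random, the eigenstates follow the extrema of a random walk. This erratic skin localization [11] has been observed, and its competition with Anderson localization is under active study [12]. The closest result on nonnormality that we know is that of Trefethen, Contedini and Embree [13], who identified a region of subexponential resolvent growth for random bidiagonal matrices.

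These works leave open how nonorthogonal the localized states are. The gauge transformation gives only a bound of the form $e^{O(\sqrt N)}$, while a typical localized state suggests a bound independent of $N$.

In this paper we show that the answer is a power of $N$, and we find the exact exponent. The power law comes from rare segments in which a local skin effect separates the right and left eigenvectors. We treat the permutation ensemble itself, for every disorder strength below the threshold. The localization transition reported in [8] is absent in the windows we consider. What does change sharply with energy is the finiteness of the moments of the condition number.

Several of our tools are borrowed. Tail exponents given by the root of a moment equation go back to Kesten [14]. Trading a random coefficient for the energy, and building an eigenvector from two half-chain solutions, are ideas from [15,16]. The symmetry of the generalized Lyapunov exponent and the weak-disorder technique are known [17,18]. Our localization lemma adapts the two-box method [19], and localization for Hermitian off-diagonal disorder is classical [15]. The new results are Theorems 1–3.

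Section 2 defines the model. Section 3 states the theorems and constructs the exponent, and Sec. 4 establishes localization. The power laws are proved in Sec. 5 and evaluated at weak disorder in Sec. 6. Section 7 describes a measurement, and Sec. 8 concludes.

## 2. Model Hamiltonian

With the mean hopping set to one and open boundaries, the Hamiltonian is

$$H=\sum_{j=1}^{N-1}\left(a_j\,c_j^\dagger c_{j+1}+b_j\,c_{j+1}^\dagger c_j\right),\qquad a_j=1+\lambda\xi_j,\quad b_j=1+\lambda\xi_{\pi(j)} .\tag{1}$$

Here $0<\lambda<1$. The $\xi_j$ are independent and identically distributed (i.i.d.) with mean zero and variance $\sigma^2$. Their density on $[-1,1]$ lies between two positive constants. The permutation $\pi$ is uniform and independent of them. The uniform density gives the random model of [8]. We work with the $N\times N$ single-particle matrix.

Define

$$h_j=\sqrt{a_jb_j},\qquad g_j=\tfrac12\ln(b_j/a_j),\qquad X_j=\sum_{i<j}g_i .$$

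Then $H=e^XJe^{-X}$, where $X=\mathrm{diag}(X_j)$ and $J$ is the symmetric chain with hoppings $h_j$. The eigenvalues $E_n$ are thus real and simple. If $u_n$ is a normalized eigenvector of $J$, then $\psi_{nR}=e^Xu_n$ and $\psi_{nL}=e^{-X}u_n$ are biorthonormal eigenvectors of $H$. The condition number of $E_n$ is

$$\kappa_n=\|\psi_{nR}\|\,\|\psi_{nL}\|=\|e^Xu_n\|\,\|e^{-X}u_n\| .\tag{2}$$

The map $u_j\mapsto(-1)^ju_j$ reverses the energy and preserves $\kappa$, so we consider only $E>0$. The spectrum satisfies $|E_n|<2+2\lambda$. A *window* is a compact interval $I\subset(0,2+2\lambda)$ of positive length.

A solution of $Ju=Eu$ obeys $V_{j+1}=A(h_j)V_j$, where

$$V_j=\begin{pmatrix}u_j\\ h_{j-1}u_{j-1}\end{pmatrix},\qquad A(h)=\begin{pmatrix}1/h&0\\0&h\end{pmatrix}R,\qquad R=\begin{pmatrix}E&-1\\1&0\end{pmatrix}.$$

The mirror vector $\tilde V_j=(u_j,h_ju_{j+1})^T$ obeys $\tilde V_j=A(h_j)\tilde V_{j+1}$.

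The positive constants $c,C$ may change from line to line and never depend on $N$. We write "w.h.p." for "with probability tending to one". The notation $Z=N^{\alpha+o(1)}$ means that $\ln Z/\ln N\to\alpha$ in probability.

## 3. Real spectra and pseudo-Hermiticity

### 3.1 Main results

Call a bond *free* if its $a$ and $b$ are independent copies of $1+\lambda\xi$. The density $p$ of its hopping $h$ is bounded and continuous, and is positive on $(1-\lambda,1+\lambda)$. For independent free bonds and a unit vector $e_\theta$, put

$$\rho_n=|A(h_n)\cdots A(h_1)e_\theta|,\qquad S_n=g_1+\dots+g_n,$$

$$\Lambda_E(q,s)=\lim_{n\to\infty}\frac1n\ln\mathbb E\big[\rho_n^{-q}e^{sS_n}\big],\qquad \Phi_E(s)=\Lambda_E(\min\{s,1\},s).\tag{3}$$

We show below that $\Phi_E$ has exactly one positive zero $\mu(E)$, and that this zero is continuous in $E$. For a window $I$, set

$$\mu_I=\min_{E\in I}\mu(E),\qquad \kappa_{\max}=\max_{E_n\in I}\kappa_n,\qquad \mathcal N(K)=\#\{n:E_n\in I,\ \kappa_n\ge K\}.$$

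**Theorem 1.** *Fix $0<\lambda<1$ and a window $I$, and write $\mu=\mu_I$.*

*(a) For each $\varepsilon\in(0,\mu)$ there is $K_0$ such that, for any sequence $K=K_N$ with $K_0\le K\le N^{1/(\mu+\varepsilon)}$, w.h.p.*

$$K^{-\mu-\varepsilon}\le \mathcal N(K)/N\le K^{-\mu+\varepsilon}.$$

*(b) $\kappa_{\max}=N^{1/\mu+o(1)}$.*

*(c) The moment $N^{-1}\sum_{E_n\in I}\kappa_n^s$ is bounded in probability for $0<s<\mu$. It equals $N^{s/\mu-1+o(1)}$ for $s>\mu$.*

Next consider the metrics of [8], restricted to the window and with arbitrary weights $w_n>0$:

$$\eta_R=\sum_{E_n\in I}w_n|\psi_{nR}\rangle\langle\psi_{nR}|,\qquad \eta_L=\sum_{E_n\in I}w_n^{-1}|\psi_{nL}\rangle\langle\psi_{nL}| .$$

They satisfy $H\eta_R=\eta_RH^\dagger$ and $\eta_R\eta_L=P_I$, where $P_I$ is the spectral projector. Let $\mathcal C_I=\inf_w\|\eta_R\|\|\eta_L\|$. If the sums run over the whole spectrum, this is the least condition number of any positive metric for $H$.

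**Theorem 2.** *For every window $I$,*

$$\mathcal C_I=N^{2/\mu_I+o(1)},\qquad \sup_{T\ge0}\|e^{-iHT}P_I\|=N^{1/\mu_I+o(1)} .$$

**Theorem 3.** *As $\lambda\to0$, uniformly for $E$ in compact subsets of $(0,2)$, we have $\mu(E)=\mu_0(E)+O(\lambda)$, where*

$$\mu_0(E)=\begin{cases}\dfrac{4}{6-E^2},&0<E\le\sqrt2,\\[2mm] \sqrt{\dfrac{2}{4-E^2}},&\sqrt2\le E<2 .\end{cases}\tag{4}$$

### 3.2 Construction of the exponent

The matrices $A(h_j)$ drive a Markov chain on the projective line of directions $\theta\in\mathbb R/\pi\mathbb Z$.

**Lemma 1.** *Uniformly in $E\in I$ and in the initial direction, the direction after three free bonds has density at most $C$. There is also $d\ge3$ such that the density after $d$ free bonds lies between $c$ and $C$.*

*Proof.* A step first applies $R$ and then multiplies the slope by $h^2$. Call it regular if the direction after $R$ is at distance at least $\delta$ from both coordinate axes. This property is determined by the past, and a regular step produces a bounded conditional density.

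The matrix $R$ sends the second axis to the first, and the first to the direction of $(E,1)$, which is not an axis. The diagonal factor fixes both axes. Hence, for small $\delta$, one of any three consecutive steps is regular. Later steps have bounded distortion, which proves the upper bounds.

For the lower bound, choose $[h',h'']\subset(1-\lambda,1+\lambda)$ with $h'<h''$ and $2h'>\max I$. For $h$ in this interval, $A(h)$ is conjugate to a rotation by $\arccos(E/2h)$. The lifted angle of $A(h)^de_\theta$ is continuous in $h$ and equals $\pm d\arccos(E/2h)+O(1)$. For a large fixed $d$ it therefore takes every value modulo $\pi$.

So any $\theta$ can be steered to any $\theta'$ in exactly $d$ steps, using hoppings at which $p>0$. One of these steps is regular, so the final direction has a nonzero derivative with respect to that hopping. The implicit function theorem gives a positive lower bound on the density near $\theta'$, uniformly near the given $(E,\theta)$. Compactness completes the proof. ∎

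**Lemma 2.** *The limit in (3) exists and does not depend on $\theta$. Uniformly in $n$, $\theta$, $E\in I$ and bounded $(q,s)$,*

$$c\,e^{n\Lambda_E(q,s)}\le\mathbb E\big[\rho_n^{-q}e^{sS_n}\big]\le C\,e^{n\Lambda_E(q,s)} .\tag{5}$$

*The function $\Lambda$ is jointly continuous, and it is convex and real-analytic in $(q,s)$. Moreover,*

$$\Lambda_E(q,s)=\Lambda_E(2-q,s)=\Lambda_E(q,-s),\qquad \Lambda_E(q,0)<0\quad(0<q\le1).\tag{6}$$

*Proof.* On bounded functions define

$$\mathcal L\varphi(\theta)=\mathbb E\big[|A(h)e_\theta|^{-q}e^{sg}\varphi(A(h)\theta)\big].$$

By Lemma 1, $\mathcal L^d$ has a kernel bounded above and below by positive constants. By the Birkhoff–Hopf theorem [20], such a positive operator has a simple, isolated, dominant eigenvalue $e^\Lambda$ with a positive eigenfunction $\varphi$. The kernel bounds give $\sup\varphi/\inf\varphi\le C$, and (5) follows by comparing $\mathcal L^n1$ with $\mathcal L^n\varphi$.

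Equation (5) makes $\Lambda$ a locally uniform limit of continuous functions. Convexity follows from Hölder's inequality. A simple isolated eigenvalue of an analytic family is analytic [21].

Exchanging $a$ and $b$ gives evenness in $s$. For $M\in SL(2,\mathbb R)$, the substitution $\theta'=M\theta$ has $d\theta'=|Me_\theta|^{-2}d\theta$. Since $M$ and $M^{-1}$ have the same singular values,

$$\int|Me_\theta|^{-q}d\theta=\int|M^{-1}e_{\theta'}|^{q-2}d\theta'=\int|Me_\theta|^{q-2}d\theta .$$

Integrating (5) over $\theta$ now gives the symmetry $q\to2-q$.

At $(q,s)=(1,0)$, the same substitution shows that $\mathcal L$ is an average of unitary operators on $L^2(d\theta)$. Thus $\Lambda_E(1,0)\le0$. Equality would force almost every one of these unitaries to fix $\varphi$. The measure $\varphi^2d\theta$ would then be invariant under $A(h)A(h')^{-1}=\mathrm{diag}(h'/h,h/h')$ for some $h\ne h'$. This is impossible, because that matrix pushes almost every direction toward one axis. Hence $\Lambda_E(1,0)<0$, and convexity with $\Lambda_E(0,0)=0$ gives the rest. ∎

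By (6), $\Lambda_E$ is nonincreasing in $q$ for $q\le1$ and is minimal at $q=1$. Therefore $\Phi_E(s)=\min_{0\le q\le s}\Lambda_E(q,s)$, which is convex in $s$. We have $\Phi_E(0)=0$ and $\Phi_E'(0^+)=\partial_q\Lambda_E(0,0)<0$. Also $\Phi_E(s)\ge\ln\mathbb Ee^{sg}-C\to\infty$ as $s\to\infty$.

It follows that $\Phi_E$ has a unique positive zero $\mu(E)$. It is negative on $(0,\mu(E))$ and has positive slope at the zero, so $\mu(E)$ is continuous.

## 4. Anderson localization

We now reduce the permutation ensemble to short segments. Put $\ell=\lceil(\ln N)^2\rceil$ and $L=\ell^2$.

For a set $S$ of bonds, a *collision* is an index $j\in S$ with $\pi(j)\in S$. If $S$ is a union of two intervals of $3L$ bonds, the probability of three or more collisions is at most $(CL^2/N)^3$. There are at most $N^2$ such sets, so w.h.p. each of them has at most two collisions.

From now on we condition on a permutation with this property. When studying a set $S$ of this size or smaller, we also condition on the bonds $j$ and $\pi(j)$ of each collision and call them *frozen*. There are at most four frozen bonds. The other bonds of $S$ share no variables, so they are independent and free. The upper bound (5) survives the frozen bonds with a larger constant, because it is uniform in the initial direction.

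Each of the sequences $(a_j)$ and $(b_j)$ is i.i.d. with the same law. Hoeffding's inequality and a union bound give, w.h.p.,

$$|X_x-X_y|\le\sqrt{|x-y|}\,\ln N\qquad\text{for all }x,y.\tag{7}$$

For an interval $\Gamma$ of sites, let $J_\Gamma$ be the restriction of $J$ to $\Gamma$. We extend its eigenvectors by zero and define their $\kappa$ by (2). A *center* of an eigenvector $u$ is a site $j_0$ that maximizes $|u_j|$.

**Lemma 3.** *For each window there is $m>0$ such that the following holds w.h.p. For every interval $\Gamma$ with at least $2\ell+1$ sites, every normalized eigenvector of $J_\Gamma$ with energy in the window satisfies*

$$|u_x|\le e^{-m|x-j_0|}\qquad\text{for }|x-j_0|\ge4\ell .\tag{8}$$

*Proof.* Let $\beta=-\max_I\Lambda_E(1,0)>0$ and $m=\beta/20$. Consider pairs $(x,W)$ with $W=[x-\ell,x+\ell]\cap\Gamma$, and write $G_W=(J_W-E)^{-1}$. Call $E$ *resonant* for the pair if $E$ is an eigenvalue of $J_W$, or if $|G_W(x,z)|\ge e^{-4m\ell}$ for an endpoint $z$ of $W$ with $|z-x|=\ell$.

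First fix $E$, and suppose that $z=x+\ell$; the other case is its mirror image. Let $f$ and $\tilde f$ be the solutions obeying the left and right boundary conditions of $W$, with $\tilde f_z=1$. Choose $j\in[x+3,x+15]$ such that the three bonds before site $j$ are free. The Wronskian formula gives

$$|G_W(x,z)|=\frac{|f_x|}{|\det(V_j(f),V_j(\tilde f))|}\le\frac{C}{|\tilde V_j(\tilde f)|\,|\sin\vartheta|},$$

where $\vartheta$ is the angle between $V_j(f)$ and $V_j(\tilde f)$.

The vector $V_j(\tilde f)=(\tilde f_j,E\tilde f_j-h_j\tilde f_{j+1})^T$ depends only on bonds to the right of site $j$, and $V_j(f)$ only on bonds to its left. By Lemma 1, $\mathbb P(|\sin\vartheta|<e^{-\beta\ell/4})\le Ce^{-\beta\ell/4}$. This event includes the case in which $E$ is an eigenvalue. By (5), $\mathbb P(|\tilde V_j(\tilde f)|<e^{\beta\ell/2})\le Ce^{-\beta\ell/2}$. So a fixed $E$ is resonant with probability at most $Ce^{-\beta\ell/4}$.

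Since $G_W(x,z)$ is rational of degree $O(\ell)$, the resonant energies in $I$ form a union of $O(\ell)$ closed intervals. If two such unions intersect, a left endpoint of one lies in the other. For disjoint $W$ and $W'$ the unions are independent, given the frozen bonds. They therefore intersect with probability at most $C\ell e^{-\beta\ell/4}$. There are only polynomially many choices of pairs, so w.h.p. no energy is resonant for two disjoint segments.

If the energy of $u$ is not resonant for $(x,W)$, then

$$|u_x|\le4e^{-4m\ell}\max_\pm|u_{x\pm(\ell+1)}| .$$

This cannot hold at $x=j_0$, so the energy is resonant there. The inequality therefore holds whenever $|x-j_0|>2\ell$. Iteration gives $|u_x|\le e^{-2m(|x-j_0|-2\ell)}$, which implies (8). ∎

By (7), (8) and $|u_{j_0}|\ge N^{-1/2}$, the normalized right and left eigenvectors of $H$ are bounded by $e^{-m|x-j_0|/2}$ for $|x-j_0|\ge L$. Every state in the window thus has inverse participation ratio at least $c(\ln N)^{-4}$. No extended states survive there, however small $\lambda$ is.

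The next lemma shows that $\kappa$ is a local quantity.

**Lemma 4.** *Assume (7), and assume that (8) holds in a window containing $I$ in its interior. Let $u$ be a normalized eigenvector of $J_\Gamma$ with energy $E\in I$ and center $j_0$. Suppose that $\Gamma$ and $\Gamma'$ have the same intersection $D$ with $[j_0-L/2,j_0+L/2]$. Then $J_{\Gamma'}$ has a normalized eigenvector $v$, with energy $E'$, such that*

$$|E-E'|+\|u-v\|+|\kappa(v)/\kappa(u)-1|\le e^{-cL}.$$

*Proof.* The restriction $u_D$ satisfies $\|(J_{\Gamma'}-E)u_D\|\le Ce^{-mL/2}$. Some eigenvector $v$ has $|\langle v,u_D\rangle|\ge1/(2\sqrt N)$, and hence $|E'-E|\le e^{-mL/3}$. By (8), this overlap also forces the center of $v$ to lie within $8\ell$ of $j_0$.

The Wronskian $h_x(u_xv_{x+1}-u_{x+1}v_x)$ changes by $(E'-E)u_xv_x$ at each step. It is $O(e^{-mL/2})$ at the left end of $D$, so it is $O(e^{-mL/3})$ throughout $D$. With $\alpha=v_{j_0}/u_{j_0}$, this gives $|V_{j_0}(v-\alpha u)|\le C\sqrt Ne^{-mL/3}$.

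The transfer matrices and their inverses are bounded. Hence, for a small fixed $\delta>0$, we have $|v_x-\alpha u_x|\le e^{-mL/4}$ for $|x-j_0|\le\delta L$. Outside this range both vectors are exponentially small by (8). After a choice of sign, $\|u-v\|\le e^{-cL}$.

Finally, shift $X$ so that $X_{j_0}=0$. By (7), $e^{|X_x|}\le e^{L^{3/4}}$ for $|x-j_0|\le L$, and at larger distances (8) dominates (7). Thus $\|e^{\pm X}(u-v)\|\le e^{-cL}$, whereas $\|e^{\pm X}u\|\ge N^{-1/2}$. ∎

Orthogonal vectors $u$ are matched to distinct vectors $v$, so this correspondence can be used for counting.

## 5. Power-law nonorthogonality

### 5.1 Averaging over one bond

Consider a *box*, meaning an interval of between $L$ and $3L$ sites, and a free bond $(j,j+1)$ in it. At energy $E$, let $f$ and $\tilde f$ be the solutions started from the left and right ends of the box. Define

$$r=E-h_{j-1}f_{j-1}/f_j,\qquad \tilde r=E-h_{j+1}\tilde f_{j+2}/\tilde f_{j+1}.$$

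These quantities do not involve bond $j$.

An eigenvector at energy $E$ with $u_ju_{j+1}\ne0$ must satisfy $h_ju_{j+1}=ru_j$ and $h_ju_j=\tilde ru_{j+1}$. It therefore exists exactly when $h_j^2=r\tilde r$. We call its normalization $u^E$. It is proportional to $f$ on the left of the bond and to $\tilde f$ on the right.

The Hellmann–Feynman formula gives $\partial E_n/\partial h_j=2u_{n,j}u_{n,j+1}$. Changing variables from $h_j$ to $E_n$, we obtain

$$\mathbb E\sum_n2|u_{n,j}u_{n,j+1}|\,F(E_n,u_n)=\int dE\;\mathbb E\Big[p\big(\sqrt{r\tilde r}\big)\,F(E,u^E)\Big].\tag{9}$$

Here $F\ge0$ may also depend on the bonds other than $j$, and the integrand is zero unless $0<r\tilde r<\infty$. The dependence of $\kappa$ on the bounded variable $g_j$ costs only a constant factor, which we absorb below.

### 5.2 Upper bound

**Lemma 5.** *If $0<s<\mu_I$, a box with at most four frozen bonds satisfies $\mathbb E\sum_{E_n\in I}\kappa_n^s\le CL$.*

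*Proof.* The eigenvalue equation gives $Eu_i^2=h_iu_iu_{i+1}+h_{i-1}u_{i-1}u_i$. So three consecutive products $|u_iu_{i+1}|$ control $u^2$ on the two middle sites. Every site lies within a bounded distance of three consecutive free bonds, and the transfer matrices are bounded. Hence

$$1=\|u\|^2\le C\sum_{j\text{ free}}|u_ju_{j+1}| .$$

By (9) and the boundedness of $p$, it suffices to bound $\mathbb E\,\kappa(u^E)^s$ uniformly in $j$ and $E\in I$, on the event that $u^E$ exists.

Equation (2) gives $\kappa\le\sum_{x,y}|u_xu_y|e^{X_x-X_y}$. Writing $\langle x\rangle=1+|x-j|$ and using $\sum_x\langle x\rangle^{-2}\le C$, we get

$$\kappa^s\le C\sum_{x,y}\langle x\rangle^{2s}\langle y\rangle^{2s}\,|u_xu_y|^se^{s(X_x-X_y)} .\tag{10}$$

Put $q=\min\{s,1\}$, so that $|u_x|^s\le|u_x|^q$. Normalization gives $|V_j(u)|\le2$, and therefore $|u_x|\le2|V_x(f)|/|V_j(f)|$ for $x\le j$. The mirror bound holds for $x>j$. We now apply (5), using evenness in $s$ to cover both signs of the gauge factor.

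If $x\le j<y$, the two sides of the bond are independent, and

$$\mathbb E\big[|u_xu_y|^se^{\pm s(X_y-X_x)}\big]\le Ce^{(y-x)\Phi_E(s)} .$$

If $x\le y\le j$, use $|u_y|\le1$ and split the transfer product at $y$. The same expectation is then at most

$$Ce^{(y-x)\Phi_E(s)+(j-y)\Lambda_E(q,0)} .$$

The case $j<x\le y$ is its mirror image. Both $\Phi_E(s)$ and $\Lambda_E(q,0)$ are uniformly negative on $I$. Each expectation is thus at most $Ce^{-c(|x-j|+|y-j|)}$, and (10) is summable. ∎

### 5.3 Lower bound

**Lemma 6.** *Fix $\varepsilon>0$. There are a window $I_0$ in the interior of $I$ and a constant $K_0$ with the following property. In a box of $3L$ sites whose bonds are all free, let $Z$ count the normalized eigenvectors such that*

- *the energy lies in $I_0$,*
- *$\kappa\ge2K$, and*
- *$|u_j|\ge e^{-m\ell}$ at some site $j$ in the middle third of the box.*

*Then $\mathbb EZ\ge cLK^{-\mu_I-\varepsilon/2}$ for $K_0\le K\le N^{1/\mu_I}$ and large $N$.*

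*Proof.* We first construct a rare segment and then place an eigenvector on it.

Choose $E_0\in I$ with $\mu(E_0)=\mu_I=:\mu$. Put $\mathbf p=(\min\{\mu,1\},\mu)$ and write

$$\mathbf w=\nabla\Lambda_{E_0}(\mathbf p)=(-\gamma,\gamma+\upsilon).$$

By (6), $\gamma\ge0$, and $\gamma=0$ when $\mu\ge1$. In both cases $\upsilon=\Phi_{E_0}'(\mu)>0$ and $\mathbf p\cdot\mathbf w=\mu\upsilon$.

Let $\mathbf Y_k=(-\ln\rho_k,S_k)$. For small $\delta>0$, let $\mathcal A$ be the event that $|\mathbf Y_k-k\mathbf w|_\infty\le\delta n$ for all $k\le n$. Choose $\tau\in(0,1)$ such that

$$\Lambda_{E_0}(\mathbf p+\tau\mathbf e)\le\tau\,\mathbf e\cdot\mathbf w+\tau\delta/4$$

for the four signed coordinate vectors $\mathbf e$. Then choose $I_0$ so close to $E_0$ that $|\Lambda_E-\Lambda_{E_0}|\le\tau\delta/4$ at these four points and at $\mathbf p$.

For $E\in I_0$, the exponential Markov inequality and (5), applied before and after step $k$, give

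$$\mathbb E\big[e^{\mathbf p\cdot\mathbf Y_n};\ \mathbf e\cdot(\mathbf Y_k-k\mathbf w)>\delta n\big]\le Ce^{-\tau\delta n/2}.$$

On the other hand, $\mathbb Ee^{\mathbf p\cdot\mathbf Y_n}\ge ce^{-\tau\delta n/4}$. For large $n$, the $4n$ deviation events therefore carry at most half of this weight. On $\mathcal A$ we have $\mathbf p\cdot\mathbf Y_n\le n\mu\upsilon+(1+\mu)\delta n$. Hence, uniformly in the initial direction,

$$\mathbb P(\mathcal A)\ge c\,e^{-n[\mu\upsilon+(2+\mu)\delta]} .\tag{11}$$

Now take $n=\lceil\ln(2K)/(\upsilon-7\delta)\rceil$, which is $O(\ln N)$. Fix $j$ in the middle third, and set $y=j-d$ and $x=y-n$. We impose four conditions.

1. $\sum_{i\le x}|V_i(f)|\le C|V_x(f)|$. By (5) at $(q,s)=(1,0)$ and Markov's inequality, this has probability at least $1/2$ for a suitable $C$.
2. The $n$ bonds between $x$ and $y$ realize $\mathcal A$. The conditional probability is bounded below by (11).
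3. $|r-1|\le\lambda/2$. By Lemma 1, the $d$ bonds between $y$ and $j$ achieve this with conditional probability at least $c$.
4. $\sum_{i>j}|\tilde V_i(\tilde f)|\le C|\tilde V_{j+1}(\tilde f)|$ and $|\tilde r-1|\le\lambda/2$. This is the mirror image of conditions 1 and 3. It is independent of the left side and has probability at least $c$.

On this event $p(\sqrt{r\tilde r})\ge c$. For $u=u^E$, the quantities $|u_j|$, $|u_{j+1}|$, $|V_y(u)|$ and $|\tilde V_{j+1}(u)|$ are comparable. Since $\gamma\ge0$, condition 2 gives $|V_i|\le e^{2\delta n}|V_y|$ for $x\le i\le y$. Together with conditions 1 and 4, normalization yields

$$u_j^2\ge cn^{-1}e^{-4\delta n}.$$

In particular, $|u_j|\ge e^{-m\ell}$ for large $N$.

Condition 2 also gives a site $x'\in\{x-1,x\}$ with

$$|u_{x'}|\ge c|u_j|e^{-n(\gamma+\delta)},\qquad X_j-X_{x'}\ge n(\gamma+\upsilon-\delta)-C .$$

For $K\ge K_0$ it follows that

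$$\kappa\ge|u_ju_{x'}|e^{X_j-X_{x'}}\ge cn^{-1}e^{n(\upsilon-6\delta)}\ge2K .$$

If $\delta$ is small enough, the four conditions hold together with probability at least $cK^{-\mu-\varepsilon/2}$. Insert this in (9), integrate over $I_0$, and sum over the $L$ choices of $j$. Since $\sum_j2|u_ju_{j+1}|\le2$, each eigenvector is counted with total weight at most two. ∎

### 5.4 Proof of Theorem 1

We use one concentration estimate for both bounds. Consider boxes such that each site belongs to at most three of them, and let $Z_i$ count eigenvectors of box $i$ with some property. Then $0\le Z_i\le3L$. Each $\xi_j$ enters at most two bonds, so, given $\pi$, each $Z_i$ is independent of all but $O(L)$ of the others. Hence

$$\mathrm{Var}\sum_iZ_i\le CL^2\,\mathbb E\sum_iZ_i .\tag{12}$$

*Upper bounds.* Fix $s<\mu$, and enlarge $I$ slightly to a window $I'$ with $s<\mu_{I'}$. Cover the chain by the boxes $((i-1)L,(i+2)L]\cap[1,N]$. By Lemma 4, w.h.p. the eigenvectors of the chain with energy in $I$ are matched injectively to box eigenvectors with energy in $I'$. The matching changes $\kappa$ by a factor of at most two.

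Lemma 5 and Markov's inequality now show that $N^{-1}\sum_{E_n\in I}\kappa_n^s$ is bounded in probability. Letting $s\uparrow\mu$ gives $\kappa_{\max}\le N^{1/\mu+o(1)}$.

Take $s=\mu-\varepsilon/2$. The expected number of box eigenvectors with energy in $I'$ and $\kappa\ge K/2$ is at most $CNK^{-s}$. For large $K_0$ this is at most $\frac12NK^{-\mu+\varepsilon}$. In the stated range $NK^{-\mu+\varepsilon}$ is at least a positive power of $N$. Equation (12) and Chebyshev's inequality give the upper bound in (a).

*Lower bounds.* Take $\lfloor N/3L\rfloor$ disjoint boxes of $3L$ sites. The expected number of them containing a collision is $O(L)$, so w.h.p. at least half have only free bonds. By Lemma 6, the total count in these boxes has mean at least $cNK^{-\mu-\varepsilon/2}$, which is at least a positive power of $N$. By (12), w.h.p. the count exceeds half its mean.

By (8), each counted vector has its center within $4\ell$ of the middle third of its box. Lemma 4 matches these vectors to distinct eigenvectors of the whole chain with energy in $I$ and $\kappa\ge K$. For large $K_0$ this proves the lower bound in (a). The choice $K=N^{1/(\mu+\varepsilon)}$ completes (b).

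Finally, for $s'<\mu<s$,

$$\kappa_{\max}^s\le\sum_{E_n\in I}\kappa_n^s\le\kappa_{\max}^{s-s'}\sum_{E_n\in I}\kappa_n^{s'} .$$

Letting $s'\uparrow\mu$ completes (c). ∎

### 5.5 Proof of Theorem 2

By Theorem 1(b), it suffices to show that w.h.p.

$$\kappa_{\max}\le\sup_{T\ge0}\|e^{-iHT}P_I\|\le\mathcal C_I^{1/2}\le CL\,\kappa_{\max}.\tag{13}$$

The time average of $e^{iE_nT}e^{-iHT}P_I$ is $|\psi_{nR}\rangle\langle\psi_{nL}|$, whose norm is $\kappa_n$. This gives the first inequality.

Let $\mathsf R$ and $\mathsf L$ have columns $w_n^{1/2}\psi_{nR}$ and $w_n^{-1/2}\psi_{nL}$. Then $e^{-iHT}P_I=\mathsf R\,\mathrm{diag}(e^{-iE_nT})\,\mathsf L^\dagger$, with $\|\mathsf R\|^2=\|\eta_R\|$ and $\|\mathsf L\|^2=\|\eta_L\|$. This gives the second.

For the third, take $w_n=\|\psi_{nL}\|/\|\psi_{nR}\|$. Then $\eta_R=\sum_n\kappa_n|\hat\psi_{nR}\rangle\langle\hat\psi_{nR}|$, where the hat denotes normalization. Up to an error $e^{-cL}$, each $\hat\psi_{nR}$ is supported within distance $L$ of its center.

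At most $5L$ centers lie within distance $L$ of any given site. Indeed, each $u_n$ has at least half its weight within $4\ell$ of its center, while $\sum_nu_{n,x}^2=1$ at every site. The Cauchy–Schwarz inequality now gives $\|\eta_R\|\le CL\kappa_{\max}$, and the same argument applies to $\eta_L$. ∎

## 6. Weak disorder and energy-dependent transitions

*Proof of Theorem 3.* Write $E=2\cos k$ with $0<k<\pi/2$. Represent a real vector $V$ by the complex number $z=V^{(1)}-e^{-ik}V^{(2)}$. Then $R$ acts as $z\mapsto e^{ik}z$. Using $|z|$ as the norm changes $\rho_n$ by a bounded factor and leaves $\Lambda$ unchanged.

Put $\zeta=\ln h$, $\theta=\arg z$ and $\chi=2\theta+3k$. The matrix $A(h)$ multiplies $z$ by

$$e^{ik}\Big[\cosh\zeta+\frac{\sinh\zeta}{\sin k}\big(-\sin\chi+i(\cos k-\cos\chi)\big)\Big].$$

The new angle is therefore $\theta+k+O(\lambda)$, and the one-step growth is

$$\ln\rho_1=-\frac{\zeta\sin\chi}{\sin k}+\frac{\zeta^2}{2\sin^2k}\big(1-2\cos k\cos\chi+\cos2\chi\big)+O(\lambda^3).$$

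Set $\nu=\lambda^2\sigma^2/2$. Up to $O(\lambda^3)$, we have $\mathbb E\zeta=-\nu$ and $\mathbb E\zeta^2=\mathbb Eg^2=\nu$. Also $\mathbb Eg=\mathbb E\zeta g=0$. Expanding the exponential gives

$$\mathbb E\big[\rho_1^{-q}e^{sg}\big]=1+\nu\big[\Lambda^{(0)}+Q(\theta)\big]+O(\lambda^3),\qquad \Lambda^{(0)}=\frac{q(q-2)}{4-E^2}+\frac{s^2}{2}.$$

Here $Q$ is a real linear combination of the harmonics $e^{\pm2i\theta}$ and $e^{\pm4i\theta}$.

Since $e^{2ik}\ne1$ and $e^{4ik}\ne1$, the equation $\varphi_1(\theta)-\varphi_1(\theta+k)=Q(\theta)$ has a trigonometric polynomial solution. The positive function $\varphi=1+\nu\varphi_1$ then satisfies, pointwise,

$$\mathcal L\varphi=\big[1+\nu\Lambda^{(0)}+O(\lambda^3)\big]\varphi .$$

Iterating the corresponding upper and lower bounds gives

$$\Lambda_E(q,s)=\frac{\lambda^2\sigma^2}{2}\left[\frac{q(q-2)}{4-E^2}+\frac{s^2}{2}\right]+O(\lambda^3),\tag{14}$$

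uniformly for bounded $(q,s)$ and for $E$ in compact subsets of $(0,2)$.

With $q=s\le1$, the bracket vanishes at $s=4/(6-E^2)$, which is at most one exactly when $E\le\sqrt2$. With $q=1\le s$, it vanishes at $s^2=2/(4-E^2)$. The zero is simple in both cases, so the remainder shifts it by $O(\lambda)$. ∎

The exponent (4) depends on neither the strength nor the shape of the disorder distribution. The reason is that backscattering and gauge fluctuations are both of order $\lambda^2\sigma^2$, and only their ratio matters. The limit $N\to\infty$ is taken before $\lambda\to0$.

Combining Theorems 1 and 3 gives the following behavior for a narrow window around $E$. The exponents and thresholds are exact up to $O(\lambda)$.

| Energy range | Largest $\kappa$ | Mean $\kappa$ | Mean Petermann factor $\kappa^2$ |
|---|---|---|---|
| $0<E^2<2$ | $N^{(6-E^2)/4}$ | $N^{(2-E^2)/4}$ | $N^{2-E^2/2}$ |
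| $2<E^2<7/2$ | $N^{\sqrt{2-E^2/2}}$ | bounded | $N^{\sqrt{8-2E^2}-1}$ |
| $7/2<E^2<4$ | $N^{\sqrt{2-E^2/2}}$ | bounded | bounded |

The two branches of (4) correspond to different rare states in Lemma 6. For $\mu<1$, the Hermitian envelope $u$ still decays across the rare segment, but the local skin effect overcomes the decay. For $\mu>1$ we have $\gamma=0$, and the envelope is flat on the exponential scale.

Equation (14) also gives the localization length $-1/\partial_q\Lambda_E(0,0)\simeq(4-E^2)/(\lambda^2\sigma^2)$. For uniform disorder with $\lambda=0.2$ and $E=1$, this is about 225 sites. Such states would look extended in the 100-site samples of [8].

## 7. Experimental realization

The electrical circuit proposed in [8] has a Laplacian proportional to the hopping matrix. Grounding every node through the same tunable element makes the impedance matrix proportional to $(H-E)^{-1}$. Its residue at $E_n$ is proportional to $|\psi_{nR}\rangle\langle\psi_{nL}|$, which has Frobenius norm $\kappa_n$. A histogram of these norms would therefore measure $\mu(E)$, provided that individual resonances are resolved and the chains are much longer than the localization length.

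## 8. Summary

We have turned the pseudo-Hermiticity of the random quasireciprocal chain into a sharp quantitative statement. A single exponent $\mu(E)$ fixes the tail of the condition numbers, their maximum, the optimal metric and the transient amplification, for every $0<\lambda<1$. Its weak-disorder limit is the universal function (4). The energy-dependent transitions occur in the nonorthogonality of localized states, at $|E|=\sqrt2$ and $|E|=\sqrt{7/2}$ for the first two moments.

Our proofs require a disorder density and a window away from the band center and the outer spectral edges. They do not cover those energies, the periodic and quasiperiodic lattices of [8], or the complex-spectrum regime.

## References

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).

[2] A. Mostafazadeh, J. Math. Phys. **43**, 205 and 2814 (2002).

[3] Y. Ashida, Z. Gong and M. Ueda, Adv. Phys. **69**, 249 (2020).

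[4] L. N. Trefethen and M. Embree, *Spectra and Pseudospectra* (Princeton, 2005).

[5] J. T. Chalker and B. Mehlig, Phys. Rev. Lett. **81**, 3367 (1998); Y. V. Fyodorov, Commun. Math. Phys. **363**, 579 (2018); P. Bourgade and G. Dubach, Probab. Theory Relat. Fields **177**, 397 (2020).

[6] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996); S. Yao and Z. Wang, Phys. Rev. Lett. **121**, 086803 (2018).

[7] Y. O. Nakai, N. Okuma, D. Nakamura, K. Shimomura and M. Sato, arXiv:2304.06689.

[8] Q.-B. Zeng and R. Lü, arXiv:2110.06597.

[9] Q.-B. Zeng and R. Lü, arXiv:2203.08618.

[10] A. Saha and D. Rakshit, arXiv:2310.13744.

[11] S. Longhi, Phys. Rev. Lett. **134**, 196302 (2025).

[12] J.-X. Zhong, J. W. Kim, S. Longhi and Y. Jing, arXiv:2601.19749; Y. Sun, S. Yang and Y. Yang, arXiv:2604.00088; G. Nan, Z. Li, F. Mei and Z. Xu, arXiv:2601.14754.

[13] L. N. Trefethen, M. Contedini and M. Embree, Commun. Pure Appl. Math. **54**, 595 (2001).

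[14] H. Kesten, Acta Math. **131**, 207 (1973).

[15] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980); F. Delyon, B. Simon and B. Souillard, Commun. Math. Phys. **109**, 157 (1987).

[16] B. Rifkind and B. Virág, Geom. Funct. Anal. **28**, 1394 (2018).

[17] J. Vanneste, Phys. Rev. E **81**, 036701 (2010); A. Comtet, C. Texier and Y. Tourigny, arXiv:1911.00117 and arXiv:2110.01522.

[18] R. Schrader, H. Schulz-Baldes and A. Sedrakyan, Ann. Henri Poincaré **5**, 1159 (2004).

[19] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989); A. Elgart, M. Tautenhahn and I. Veselić, Ann. Henri Poincaré **12**, 1571 (2011).

[20] G. Birkhoff, Trans. Am. Math. Soc. **85**, 219 (1957); E. Hopf, J. Math. Mech. **12**, 683 (1963).

[21] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. VII.
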